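\documentclass[11pt,leqno]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Csm}{C_{\mathrm{sm}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmLetter}{Theorem}
\renewcommand{\theThmLetter}{\Alph{ThmLetter}}
\newtheorem*{Ques}{Question}
\theoremstyle{definition}
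\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Hilbert schemes of points on fold-like curves]{A short proof of the structure of Hilbert schemes of points on fold-like curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\'ios Ortiz and Sendra Arranz determined the irreducible components of the Hilbert scheme of points on an irreducible curve with a rational $n$--fold singularity, and showed that this scheme is reduced. We give a short proof, valid in every characteristic. The components come from Grassmann bundles over symmetric products of the normalization, and reducedness is read off from explicit affine charts.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hilbert scheme $\Hilb^m(C)$ of $m$ points on a curve $C$ is sensitive to the singularities of $C$. For a smooth curve it is the symmetric product. For an integral curve with planar singularities it is still irreducible \cite{AIK,BGS}, and for nodal curves Ran \cite{Ran} found its local equations. Once the embedding dimension exceeds two, there can be components whose general member is not a limit of distinct points.

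A natural first case is the \emph{rational $n$--fold singularity}, modeled on the union $X_n\subseteq\A^n$ of the coordinate axes. Bejleri, Ranganathan and Vakil \cite[Section 6]{BRV} stratified its punctual Hilbert schemes by open subsets of Grassmannians in order to compute a motivic zeta function, a computation which they report was also made by Zheng. The whole Hilbert scheme was described by R\'ios Ortiz and Sendra Arranz \cite{RS}. Our purpose is to give a simpler proof of their main theorem, including its scheme-theoretic part.

\begin{ThmLetter}\label{thm:A}
Let $C$ be an irreducible curve whose only singular point is a rational $n$--fold singularity, and let $\Csm$ be its smooth locus. Then $\Hilb^m(C)$ is reduced and has exactly $\min\{m,n-1\}$ irreducible components $H_1,H_2,\dots$. The component $H_1$ is the closure of $\Hilb^m(\Csm)$, and for $2\le m'\le\min\{m,n-1\}$ the component $H_{m'}$ is birational to
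\[
\Hilb^{m-m'}(\Csm)\times\Gr(n+1-m',n).
\]
\end{ThmLetter}

The proof in \cite{RS}, the only earlier one we know of, starts from the components of the punctual Hilbert scheme and their intersections. It then decides by limit arguments which of them are elementary components. Reducedness is obtained from primary decompositions of the deformation rings of monomial ideals.

We need none of these steps. By letting a divisor move on the normalization of $C$, we place all subschemes through the singular point in at most $n$ irreducible families. The first and the $n$-th are smoothable. Each of the others is generically open in the Hilbert scheme, as one sees by multiplying a linear relation by two of the coordinates. For reducedness, we show that $\Hilb^m(X_n)$ is covered by charts with equations
\[
a_{ij}a_{jk}=0,\qquad a_{ij}b_j=c_i\qquad(i\ne j,\ j\ne k),
\]
and we check directly that these admit no nilpotents.

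The other three theorems in the introduction of \cite{RS} follow quickly from the same constructions. We record them in two statements, neither of which is used to prove Theorem \ref{thm:A}.

\begin{ThmLetter}\label{thm:B}
Let $C$ be as in Theorem \ref{thm:A}, with normalization $\tC$.
\begin{enumerate}
\item The scheme $\Hilb^m(X_n)$ is reduced. Its smoothable components are locally normal toric varieties, and its other components are smooth.
\item Formally at each point, $H_1$ is a union of normal toric varieties, and $H_{m'}$ is a union of affine spaces for $m'\ge2$.
\item For $m'\ge 2$, the normalization of $H_{m'}$ is the $\Gr(n+1-m',n)$--bundle $G_{m'}$ over $\Sym^{m-m'}(\tC)$ of Definition \ref{def:G}.
\end{enumerate}
\end{ThmLetter}

In \cite[Theorem 6.3]{RS} the normalization is stated to be a product. This is correct when $\tC$ is rational, but in general the bundle is not trivial (Remark \ref{rem:twist}).

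\begin{ThmLetter}\label{thm:C}
For $m\ge2$, the punctual Hilbert scheme $\Hilb^m_{\mathbf 0}(X_n)$ is reduced. Its irreducible components are $\binom{m+l-2}{n-1}$ copies of $\Gr(l,n)$ for each $l$ with $\max\{1,n+1-m\}\le l\le n-1$. Over $\C$, suitable translates of their moment maps glue to a map from $\Hilb^m_{\mathbf 0}(X_n)$ to the dilated simplex $(m-1)\Delta_{n-1}$.
\end{ThmLetter}

Several ingredients come from earlier work. The inclusions behind Lemma \ref{lem:cover} are a case of \cite[Proposition 4.2]{BRV}, which builds on \cite{PS}; compare also \cite[Proposition 1.4]{RS}. The bundles $G_{m'}$ are analogous to the presentation schemes used for compactified Jacobians \cite{AK}. The smoothing in Lemma \ref{lem:smooth} is the moving hyperplane of \cite[Theorem 3.3]{RS}. Our charts are the usual ones attached to monomial bases, as in \cite{Hai}. The relations \eqref{eq:syz} are those used over Artinian rings in \cite[Theorem 4.1]{RS}, following \cite{Ran}, and they lead to equivalent equations. What we add is the combination of Lemmas \ref{lem:cover} and \ref{lem:open}, which bypasses the punctual Hilbert scheme, a uniform derivation of the charts, and the argument of Proposition \ref{prop:reduced}. All the proofs below are independent of \cite{RS}.

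\subsection*{Structure of the paper}
Section \ref{sec:components} finds the components of $\Hilb^m(C)$. Section \ref{sec:charts} proves reducedness and completes Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are deduced in Sections \ref{sec:sing} and \ref{sec:punctual}, and Section \ref{sec:questions} raises a question.

\subsection*{Notations}
The ground field $\kk$ is algebraically closed, of any characteristic. Curves are reduced and quasi-projective, $n\ge2$ and $m\ge1$. We write $[n]=\{1,\dots,n\}$, and $|\dd|$ for the sum of the entries of a vector $\dd$. We put
\[
R_n=\kk[x_1,\dots,x_n]/\langle x_ix_j:i\ne j\rangle,\qquad X_n=\Spec R_n.
\]
A component of a Hilbert scheme is \emph{smoothable} if its general member avoids the singular point of the curve. We use three standard facts (see \cite{FGA,Ser} and \cite[\S32]{Mat}).
\begin{itemize}
\item[(F1)] For a smooth irreducible curve $Y$, the scheme $\Hilb^d(Y)$ is the smooth irreducible variety $\Sym^d(Y)$ of effective divisors of degree $d$.
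\item[(F2)] The completed local ring of $\Hilb^m(C)$ at $[Z]$ prorepresents the functor of deformations of $Z$ in $C$ over local Artinian $\kk$--algebras. This functor is the product, over the points $q$ of $Z$, of the functors of deformations of the ideal of $Z$ in $\hO_{C,q}$.
\item[(F3)] A local ring of a scheme of finite type over $\kk$ is reduced (respectively normal) if and only if its completion is.
\end{itemize}

\section{Irreducible components of the Hilbert scheme}\label{sec:components}

Let $C$ be as in Theorem \ref{thm:A}, let $p$ be its singular point and $\fm$ the ideal sheaf of $p$. By hypothesis we may fix an isomorphism
\[
\hO:=\hO_{C,p}\simeq\kk[[x_1,\dots,x_n]]/\langle x_ix_j:i\ne j\rangle .
\]
The normalization of this ring is $\prod_i\kk[[x_i]]$, and its maximal ideal is $\prod_i x_i\kk[[x_i]]$. Hence $p$ has $n$ preimages $p_1,\dots,p_n$ in $\tC$. Regarding sheaves on $\tC$ as sheaves on $C$ by push-forward, we have
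\begin{equation}\label{eq:m}
\fm=\cO_{\tC}(-D),\qquad D=p_1+\dots+p_n .
\end{equation}

We begin by constructing families of ideals. For an effective divisor $E$ on $\tC$, set
\[
\Lambda_E=\cO_{\tC}(-D-E)/\cO_{\tC}(-2D-E).
\]
This is an $n$--dimensional vector space killed by $\fm$. Therefore the preimage $I(E,\Gamma)\subseteq\cO_{\tC}(-D-E)$ of any linear subspace $\Gamma\subseteq\Lambda_E$ is an ideal of $\cO_C$. The chain
\begin{equation}\label{eq:chain}
I(E,\Gamma)\subseteq\cO_{\tC}(-D-E)\subseteq\fm\subseteq\cO_C
\end{equation}
shows that its colength is $(n-\dim\Gamma)+\deg E+1$.

\begin{Def}\label{def:G}
Let $1\le m'\le\min\{m,n\}$ and let $\mathcal E$ be the universal divisor over $\Sym^{m-m'}(\tC)$. The spaces $\Lambda_E$ are the fibers of the vector bundle
\[
\Lambda=\bigoplus_{i=1}^n\cO(-D-\mathcal E)|_{\{p_i\}\times\Sym^{m-m'}(\tC)} .
\]
We denote by $G_{m'}$ the Grassmann bundle of subspaces of dimension $n+1-m'$ in $\Lambda$.
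\end{Def}

The variety $G_{m'}$ is smooth and irreducible. In the relative version of \eqref{eq:chain}, the successive quotients are locally free over $G_{m'}$, of ranks $m'-1$, $m-m'$ and $1$. So we have a morphism
\[
\psi_{m'}\colon G_{m'}\longrightarrow\Hilb^m(C),\qquad (E,\Gamma)\longmapsto I(E,\Gamma).
\]

\begin{Lem}\label{lem:cover}
Every subscheme of length $m$ containing $p$ lies in the image of some $\psi_{m'}$.
\end{Lem}

\begin{proof}
Let $I\subseteq\fm$ be its ideal. Then $I\cO_{\tC}=\cO_{\tC}(-D-E)$ for some effective divisor $E$, and \eqref{eq:m} gives
\[
I\supseteq\fm I=\fm\cdot I\cO_{\tC}=\cO_{\tC}(-2D-E).
\]
Thus $I=I(E,\Gamma)$ with $\Gamma=I/\fm I$, which is nonzero by Nakayama's lemma. The integer $m'=n+1-\dim\Gamma$ lies in $[n]$, and comparing colengths gives $\deg E=m-m'$.
\end{proof}

Where $E$ is disjoint from $D$, the bundle $\Lambda$ is trivial with fiber $\fm/\fm^2$. This part of $G_{m'}$ is therefore
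\begin{equation}\label{eq:product}
\Hilb^{m-m'}(\Csm)\times\Gr(n+1-m',\fm/\fm^2).
\end{equation}
On it, $\psi_{m'}(E,\Gamma)=E\sqcup Z_\Gamma$, where $Z_\Gamma$ is the subscheme of length $m'$ at $p$ defined by $\Gamma+\fm^2$. Let $V_{m'}$ be the dense open subset of \eqref{eq:product} where no Pl\"ucker coordinate of $\Gamma$ in the basis $x_1,\dots,x_n$ vanishes. This condition says that
\begin{equation}\label{eq:general}
\text{$1$ together with any $m'-1$ of the $x_i$ is a basis of $\cO_{Z_\Gamma}$.}
\end{equation}
We treat first the two extreme values of $m'$.

\begin{Lem}\label{lem:smooth}
If $m'=1$ or $m'=n$, then $\psi_{m'}(V_{m'})$ lies in the closure of $\Hilb^m(\Csm)$.
\end{Lem}

\begin{proof}
We keep $E$ fixed and move $Z_\Gamma$ away from $p$. If $m'=1$, then $Z_\Gamma$ is the reduced point $p$, which moves along $C$.

If $m'=n$, then $\Gamma$ is spanned by $f=\sum a_ix_i$ with all $a_i\ne0$. Since $x_if=a_ix_i^2$, we have $Z_\Gamma=\Spec\hO/\langle f\rangle$. Via $s\mapsto f$, the ring $\hO\subseteq\prod_i\kk[[x_i]]$ is a finite free $\kk[[s]]$--module. The map $\Spec\hO\to C\times\Spec\kk[[s]]$ is a closed immersion over $s=0$, hence a closed immersion by Nakayama's lemma. It is thus a flat family of subschemes with special fiber $Z_\Gamma$. Its generic fiber avoids $p$, because $f$ is invertible there.
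\end{proof}

For the remaining values of $m'$, the scheme $Z_\Gamma$ can only deform inside its Grassmannian.

\begin{Lem}\label{lem:open}
If $2\le m'\le n-1$, then $\psi_{m'}\colon V_{m'}\to\Hilb^m(C)$ is an open immersion.
\end{Lem}

\begin{proof}
The map is injective on closed points, so it suffices to prove that it is \'etale. By (F2), we must show that every deformation $\cO_Z=(\hO\otimes A)/I$ of $Z_\Gamma$ over a local Artinian algebra $A$ comes from a unique $A$--point of the Grassmannian.

The $A$--module $\cO_Z$ is free, and the bases in \eqref{eq:general} lift to bases of it. Take $S\subseteq[n]$ with $|S|=m'-1$. For $j\notin S$, write
\[
x_j=a+\sum_{i\in S}a_ix_i\quad\text{in }\cO_Z,\qquad a,a_i\in A .
\]
Since $m'\le n-1$, there is an index $k\notin S\cup\{j\}$. Multiplying by $x_k$ gives $ax_k=0$. Since $m'\ge2$, the element $x_k$ belongs to a basis of $\cO_Z$, and so $a=0$. Multiplying by $x_j$ now gives $x_j^2=0$.

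Every $j$ lies outside some $S$, so $\fm^2\otimes A\subseteq I$. The image of $\fm\otimes A$ in $\cO_Z$ is then $\bigoplus_{i\in S}Ax_i$, a complement of $A\cdot1$. Hence $I\subseteq\fm\otimes A$, and $I/(\fm^2\otimes A)$ is a submodule of $(\fm/\fm^2)\otimes A$ with free quotient of rank $m'-1$. This is the required $A$--point, and it is the only one that gives $I$.
\end{proof}

\begin{Thm}\label{thm:components}
The irreducible components of $\Hilb^m(C)$ are the closure $H_1$ of $\Hilb^m(\Csm)$ and the closures $H_{m'}$ of the open subschemes $\psi_{m'}(V_{m'})\simeq V_{m'}$, for $2\le m'\le\min\{m,n-1\}$. They are pairwise distinct.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:open}, $\Hilb^m(\Csm)$ and these $\psi_{m'}(V_{m'})$ are irreducible open subschemes. They are pairwise disjoint, because their members have different lengths at $p$. Since $V_{m'}$ is dense in $G_{m'}$ for every $m'$, Lemmas \ref{lem:cover} and \ref{lem:smooth} show that their union is dense.
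\end{proof}

As $V_{m'}$ is dense and open in \eqref{eq:product}, this gives the number of components and their birational types as schemes. Of Theorem \ref{thm:A}, only reducedness at the remaining points is left.

\section{Affine charts and the scheme structure}\label{sec:charts}

In this section we write down equations for $\Hilb^m(X_n)$ and prove that they are reduced. For $\dd\in\Z_{\ge0}^n$ with $|\dd|=m-1$, let $U_\dd\subseteq\Hilb^m(X_n)$ be the open subscheme where
\[
\mathcal B_\dd=\{1\}\cup\{x_i^e: i\in[n],\ 1\le e\le d_i\}
\]
is a basis of $\cO_Z$. These open subschemes cover $\Hilb^m(X_n)$, because the standard monomials of an ideal with respect to a monomial order form a set $\mathcal B_\dd$.

\begin{Def}
For $j\in[n]$, let $g_j(t)$ be the monic polynomial of degree $d_j$ with indeterminate coefficients, and put $b_j=g_j(0)$. Thus $b_j$ is a variable if $d_j>0$, and $b_j=1$ if $d_j=0$. Let $B_\dd$ be the $\kk$--algebra generated by these coefficients and by variables $c_i$ and $a_{ij}$, for $i\ne j$ in $[n]$, subject to
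\begin{equation}\label{eq:chart}
a_{ij}a_{jk}=0,\qquad a_{ij}b_j=c_i\qquad(i\ne j,\ j\ne k).
\end{equation}
The case $k=i$ is included.
\end{Def}

\begin{Prop}\label{prop:chart}
There is an isomorphism $U_\dd\simeq\Spec B_\dd$, under which the subschemes containing the origin are cut out by $c_1=\dots=c_n=0$.
\end{Prop}

\begin{proof}
Let $A$ be a $\kk$--algebra. Restriction to the axes identifies $R_n\otimes A$ with the ring of $n$--tuples in $A[t]$ whose entries have the same constant term. It is an $A[t]$--algebra, with $t=x_1+\dots+x_n$. Let $M_e$ be the submodule of tuples whose $j$-th entry has degree at most $d_j+e$ for all $j$. Then $M_0$ is the span of $\mathcal B_\dd$, and an $A$--point of $U_\dd$ is an ideal $I$ complementary to $M_0$.

Choose any elements $f_i=(f_{i1},\dots,f_{in})\in x_i^{d_i+1}+M_0$, for $i\in[n]$. For each $e\ge0$, the elements $t^ef_1,\dots,t^ef_n$ form a basis of $M_{e+1}/M_e$. Hence $N=\sum_iA[t]f_i$ is complementary to $M_0$. An ideal $I$ as above contains exactly one such choice of $f_1,\dots,f_n$, and then $I=N$. So the $A$--points of $U_\dd$ are the choices for which $N$ is an ideal.

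For $i\ne j$, let $a_{ij}$ be the coefficient of $t^{d_j}$ in $f_{ij}$. Then $x_jf_i-a_{ij}f_j\in M_0$. If $N$ is an ideal, this element also lies in $N$, so
\begin{equation}\label{eq:syz}
x_jf_i=a_{ij}f_j\qquad(i\ne j).
\end{equation}
Conversely, \eqref{eq:syz} implies that $N$ is an ideal, because $x_if_i=tf_i-\sum_{j\ne i}x_jf_i$.

It remains to read \eqref{eq:syz} entry by entry. Write $f_{jj}=c_j+tg_j$, with $g_j$ monic of degree $d_j$. The $j$-th entry says that
\[
f_{ij}=a_{ij}g_j\qquad\text{and}\qquad a_{ij}c_j=0 .
\]
Given this, the $k$-th entry for $k\ne j$ says that $a_{ij}a_{jk}=0$. The entries of $f_i$ have the same constant term exactly when $a_{ij}b_j=c_i$ for all $j\ne i$. Finally, $a_{ij}c_j=a_{ij}a_{ji}b_i=0$ follows from the other relations. We are left with \eqref{eq:chart}. The last assertion holds because $c_i$ is the value of $f_i$ at the origin.
\end{proof}

\begin{Ex}
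For $n=2$ the second relation in \eqref{eq:chart} eliminates $c_1$ and $c_2$. Every chart is then $\{a_{12}a_{21}=0\}\times\A^{m-1}$, in agreement with \cite{Ran}.
\end{Ex}

Think of $(a_{ij})$ as a matrix with empty diagonal. Let $Q_i\subseteq B_\dd$ be the ideal generated by the entries outside the $i$-th row. For $j\ne i$ we have $c_j=a_{ji}b_i$ and $c_ia_{jk}=b_ja_{ij}a_{jk}=0$. Therefore
\begin{equation}\label{eq:key}
c_j\in Q_i\quad(j\ne i),\qquad\qquad c_iQ_i=0 .
\end{equation}

\begin{Lem}\label{lem:toric}
The scheme $T_i=\Spec B_\dd/Q_i$ is a normal toric variety, on which $c_i$ is not identically zero.
\end{Lem}

\begin{proof}
Modulo $Q_i$ the variables $c_j$ with $j\ne i$ vanish, and the only relations left are $a_{ij}b_j=c_i$. If $d_j=0$, this relation eliminates $a_{ij}$. So $B_\dd/Q_i$ is a polynomial ring over
\[
\kk[c_i,\,a_{ij},\,b_j:j\in J]/\langle a_{ij}b_j-c_i: j\in J\rangle,\qquad J=\{j\ne i:d_j>0\}.
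\]
The latter ring is spanned by the monomials divisible by no $a_{ij}b_j$. The substitution $a_{ij}\mapsto c_i/b_j$ sends them bijectively to the Laurent monomials $c_i^w\prod_{j\in J}b_j^{v_j}$ with $w\ge\sum_j\max\{0,-v_j\}$. It is thus the semigroup ring of the lattice points of a rational polyhedral cone, and $c_i\ne0$ in it.
\end{proof}

\begin{Prop}\label{prop:reduced}
The ring $B_\dd$ is reduced. Consequently, $\Hilb^m(X_n)$ is reduced.
\end{Prop}

\begin{proof}
Let $h\in B_\dd$ be nilpotent. The ring $B_\dd/\langle c_1,\dots,c_n\rangle$ is defined by the squarefree monomials $a_{ij}a_{jk}$ and $a_{ij}b_j$, so it is reduced. Hence $h=\sum_ic_ih_i$ for some $h_i\in B_\dd$. By \eqref{eq:key}, the image of $h$ in $B_\dd/Q_i$ is $c_ih_i$. That ring is a domain in which $c_i\ne0$, so $h_i\in Q_i$. By \eqref{eq:key} again, $c_ih_i=0$. This holds for every $i$, so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
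Given $[Z]\in\Hilb^m(C)$, choose $Z'\subseteq X_n$ with the same ideal in $\hO$ at the singular point and the same list of lengths at smooth points. By (F2),
\begin{equation}\label{eq:transfer}
\hO_{\Hilb^m(C),[Z]}\simeq\hO_{\Hilb^m(X_n),[Z']}.
\end{equation}
Proposition \ref{prop:reduced} and (F3) show that $\Hilb^m(C)$ is reduced. The other assertions follow from Theorem \ref{thm:components}.
\end{proof}

\section{Smoothable and non-smoothable components}\label{sec:sing}

We now use the charts to describe the singularities of the components. For $S\subseteq\{j:d_j>0\}$, let $\A_S\subseteq U_\dd$ be the affine space given by
\[
c_1=\dots=c_n=0,\qquad b_j=0\ \text{ for }j\in S,\qquad a_{ij}=0\ \text{ unless $i\notin S$ and $j\in S$}.
\]

\begin{Lem}\label{lem:branches}
Every smoothable component of $U_\dd$ is some $T_i$, and every other component is some $\A_S$.
\end{Lem}

\begin{proof}
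By \eqref{eq:key}, a point with $c_i\ne0$ lies in $T_i$. At a point where all $c_i$ vanish, let $S$ index the nonzero columns of $(a_{ij})$. For $j\in S$, the equations \eqref{eq:chart} force $b_j$ and the $j$-th row to vanish, so the point lies in $\A_S$. Thus the irreducible closed sets $T_i$ and $\A_S$ cover $U_\dd$, and every component is one of them. The general member of $T_i$ avoids the origin, whereas all members of $\A_S$ contain it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) This follows from Proposition \ref{prop:reduced} and Lemmas \ref{lem:toric} and \ref{lem:branches}.

(2) By \eqref{eq:transfer} and (F3), the formal branches of $\Hilb^m(C)$ at a point are completions of the normal varieties in Lemma \ref{lem:branches}. The completion of a component $H$ is a union of such branches. A branch of $H$ lies in the closed locus of subschemes containing the singular point if and only if $H$ does, and \eqref{eq:transfer} preserves this locus. So the branches of $H_1$ are of type $T_i$, and those of the other components are of type $\A_S$.

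(3) The morphism $\psi_{m'}\colon G_{m'}\to H_{m'}$ is birational by Lemma \ref{lem:open}, and $G_{m'}$ is smooth. It suffices to show that $\psi_{m'}$ is finite. It is proper, being a base change of the same morphism for a projective completion of $C$ by smooth points. The ideal $I(E,\Gamma)$ determines $E$ away from $D$, which leaves finitely many choices for $E$, and together with $E$ it determines $\Gamma$. So the fibers are finite.
\end{proof}

\begin{Rem}\label{rem:twist}
If $\tC$ is rational, the $n$ summands of $\Lambda$ are isomorphic and $G_{m'}$ is a product. Suppose instead that $\tC$ is projective of positive genus, with $n\ge3$, $m=3$ and $m'=2$. Then $G_2$ is the bundle of hyperplanes in $\bigoplus_i\cO_{\tC}(-p_i)$. An isomorphism $G_2\simeq\tC\times\PP^{n-1}$ would send fibers to fibers, since every map $\PP^{n-1}\to\tC$ is constant. It would follow that $\bigoplus_i\cO_{\tC}(-p_i)\simeq L^{\oplus n}$ for a line bundle $L$. By the Krull--Schmidt theorem $p_1$ and $p_2$ would be linearly equivalent, which is impossible in positive genus.
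\end{Rem}

\section{The punctual Hilbert scheme and the moment map}\label{sec:punctual}

We define $\Hilb^m_{\mathbf 0}(X_n)$ as the closed subscheme of $\Hilb^m(X_n)$ where each $x_j$ acts on $\cO_Z$ with characteristic polynomial $t^m$. The equations found below agree with those used in \cite[Section 4]{RS}. In this section $m\ge2$, and $\fm=\langle x_1,\dots,x_n\rangle\subseteq R_n$.

\begin{Def}
For $l\in[n]$ and $\uu\in\Z_{\ge1}^n$ with $|\uu|=m+l-1$, let $\Sigma(l,\uu)\simeq\Gr(l,n)$ be the subvariety of ideals $I$ of colength $m$ such that
\[
\langle x_1^{u_1+1},\dots,x_n^{u_n+1}\rangle\subseteq I\subseteq\langle x_1^{u_1},\dots,x_n^{u_n}\rangle .
\]
Such an ideal corresponds to an $l$--dimensional subspace $\Gamma$ of the span of $x_1^{u_1},\dots,x_n^{u_n}$.
\end{Def}

\begin{proof}[Proof of Theorem \ref{thm:C}]
On $U_\dd$, multiplication by $x_j$ kills the basis elements $x_k^e$ with $k\ne j$. Modulo their span, it acts by the companion matrix of $f_{jj}=c_j+tg_j$. So $\Hilb^m_{\mathbf 0}(X_n)$ is cut out by $c_j=0$ and $g_j=t^{d_j}$ for all $j$. The equations \eqref{eq:chart} become $a_{ij}a_{jk}=0$, together with $a_{ij}=0$ whenever $d_j=0$. These are squarefree monomials, so the scheme is reduced.

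The proof of Lemma \ref{lem:cover} applies to $X_n$ and shows that the $\Sigma(l,\uu)$ cover $\Hilb^m_{\mathbf 0}(X_n)$. If $l=n$, then some $u_i\ge2$, and the point $\Sigma(n,\uu)$ lies in $\Sigma(n-1,\uu-\mathbf e_i)$, where $\mathbf e_i$ is the $i$-th unit vector. If $l\le n-1$, a general $I\in\Sigma(l,\uu)$ does not contain $x_i^{u_i}$ and vanishes to order exactly $u_i$ along the $i$-th axis, for all $i$. If it also lies in $\Sigma(l',\uu')$, these two properties give $u_i'\ge u_i$ and $u_i'\le u_i$, so $(l',\uu')=(l,\uu)$. The components are therefore the $\Sigma(l,\uu)$ with $l\le n-1$. For each $l$ there are $\binom{m+l-2}{n-1}$ choices of $\uu$, and this number is nonzero exactly when $l\ge n+1-m$.

Finally let $\kk=\C$. Give $\fm/\fm^m$ the Hermitian product for which the monomials are orthonormal. Every $I\in\Hilb^m_{\mathbf 0}(X_n)$ contains $\fm^m$. Let $\pi_I$ be the orthogonal projection onto $(I/\fm^m)^\perp$, which has rank $m-1$, and set
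\[
\mu(I)=\Bigl(\,\sum_{e=1}^{m-1}\|\pi_I(x_i^e)\|^2\Bigr)_{i\in[n]} .
\]
The entries are nonnegative with sum $\operatorname{tr}\pi_I=m-1$, so $\mu$ is a continuous map to $(m-1)\Delta_{n-1}$. On a component $\Sigma(l,\uu)$, the image of $\pi_I$ is spanned by the $x_i^e$ with $1\le e<u_i$ and by the orthogonal complement $\Gamma^\perp$ of $\Gamma$ in the span of the $x_i^{u_i}$. Hence $\mu(I)$ is $\uu-(1,\dots,1)$ plus the diagonal of the projection onto $\Gamma^\perp$. That diagonal is the standard moment map of $\Gr(n-l,n)$ at $\Gamma^\perp$.
\end{proof}

\section{A further question}\label{sec:questions}

The proof of Lemma \ref{lem:cover} applies to any submodule of finite colength in $\cO_C^{\oplus r}$ that is contained in $\fm^{\oplus r}$, with Quot schemes of $\tC$ in place of symmetric products. This suggests an approach to the problem on Quot schemes posed in \cite[Section 7]{RS}.

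\begin{Ques}
Which of the resulting Grassmann bundles dominate irreducible components of the Quot scheme of points of $\cO_C^{\oplus r}$, and is that scheme reduced?
\end{Ques}

\end{document}
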